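# Exponential Collapse of the Curie Temperature in the Kinetic-Exchange Model of (III,Mn)V Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the Curie temperature of the kinetic-exchange model, in which classical Mn spins at random positions are coupled to valence-band holes. The holes are treated exactly at finite temperature, in the thermodynamic limit and without a wavevector cutoff. The controlling parameter is $X\propto m^*J_{pd}/n^{1/3}$, where $m^*$ is the band mass, $J_{pd}$ the exchange constant and $n$ the hole density. For dilute ions or dilute holes and any $\eta>0$, we show that $k_BT_c\le u_0\exp(-X^{1-\eta})$ at large $X$, where $u_0$ is the depth of the exchange well of one ion. Thus $T_c$ falls faster than any power at large mass, at strong exchange and at low hole density. It does not saturate, and it lies far below the spin-wave estimate $T_c\propto1/m^*$. The local hole polarization nevertheless approaches its maximum in a wide range of paramagnetic temperatures. The results cover parabolic bands and the six-band Kohn–Luttinger model.

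## I. Introduction

Ferromagnetism in Mn-doped III-V semiconductors is commonly attributed to exchange between local moments and valence-band holes. Mean-field theory gives $T_c\propto m^*J_{pd}^2n^{1/3}$, which suggests that heavy, strongly coupled holes favor high transition temperatures [1].

Schliemann, König and MacDonald [2] tested this prediction by Monte Carlo simulation. They found that $T_c$ is sublinear in $m^*$ and appears to saturate, and that a local hole polarization survives above $T_c$. They also expected $T_c$ to decline at still larger masses. A spin-wave estimate for the same model [3] gives a ceiling proportional to $n/m^*$ at strong coupling.

Later work pointed to trapping of the holes. Berciu and Bhatt [4] found that holes accumulate in Mn-rich regions. The lattice simulations of Alvarez, Mayr and Dagotto [5] show $T_c$ decreasing at strong exchange, with magnetized but uncorrelated clusters above it. Kaminski and Das Sarma [6] assumed holes localized with a given radius $a_B$ and estimated $T_c\sim\exp[-0.86/(a_Bn^{1/3})]$ from polaron percolation. These results are numerical or heuristic. To our knowledge, no exponential bound has been derived from the kinetic-exchange Hamiltonian.

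Here we prove such a bound for the Hamiltonian of Ref. [2], without assuming localization. Its density dependence agrees, up to the loss $\eta$, with the estimate of Ref. [6]. Its mass dependence is stronger. Inserting the tunnelling length $a_B\propto(m^*)^{-1/2}$ of a deep exchange well into that estimate would give $\ln(1/T_c)\propto(m^*)^{1/2}$, whereas we obtain the power $1-\eta$.

Several of our tools are standard. The $E\ln E$ tail of an attractive Poisson potential is due to Pastur [7], and the resolvent estimates are of Combes–Thomas type [8]. Comparison with percolation through a random-cluster representation [9] is a familiar method for disordered magnets [10]. The main work is to control the full fermion free energy, uniformly in the spin configuration, down to exponentially low temperatures.

Section II defines the model. Section III reduces the absence of magnetic order to a percolation criterion. Section IV states and proves the results, and Section V summarizes them.

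## II. The model

The ions form a Poisson process of density $N$ in a periodic cube of side $L$. Ion $I$ sits at $\vec R_I$ and carries a classical spin $S\hat\Omega_I$ with $|\hat\Omega_I|=1$. As in Ref. [2], it couples to the hole spin density through

$$J(\vec r)=J_{pd}(2\pi a_0^2)^{-3/2}e^{-r^2/2a_0^2}.$$

We set $k_B=1$, and measure lengths in units of $a_0$ and energies in units of

$$u_0=\frac{SJ_{pd}}{2(2\pi)^{3/2}a_0^3}.$$

The one-particle Hamiltonian is then

$$h=K+\vec V\cdot\vec\tau,\qquad \vec V(\vec r)=\sum_Iu(\vec r-\vec R_I)\,\hat\Omega_I,\qquad u(\vec r)=e^{-r^2/2}.\tag{1}$$

Here $\vec\tau$ are the Pauli matrices, and distances are taken on the torus. For a parabolic band, $K=-g\nabla^2$. The dimensionless parameters are

$$g=\frac{\hbar^2}{2m^*a_0^2u_0},\qquad \nu=Na_0^3,\qquad \rho=na_0^3,\qquad X=\frac1{g\rho^{1/3}}=\frac{m^*SJ_{pd}}{(2\pi)^{3/2}\hbar^2a_0^2n^{1/3}}.\tag{2}$$

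Throughout, $\nu\le1$, $\rho\le1$ and $g\le g_0$, where $g_0\ge1$ is arbitrary but fixed. The reference parameters of Ref. [2] correspond to $\nu=10^{-3}$, $\rho=10^{-4}$ and $g\approx0.64$.

We use only three properties of $K$.

- **(K1)** $K=g\sum_{ij}a_{ij}p_ip_j+\Delta_{so}\Pi$, with $\vec p=-i\nabla$. The $a_{ij}=a_{ji}$ are constant Hermitian matrices with $cp^2\le\sum a_{ij}p_ip_j\le Cp^2$. The matrix $\Pi$ is a constant orthogonal projection, and $\Delta_{so}\ge0$.
- **(K2)** There is a unit spinor $\xi$ with $\Pi\xi=0$ and $\tau_z\xi=-\xi$.
- **(K3)** $K$ is invariant under time reversal, which reverses $\vec\tau$.

They are evident for a parabolic band. Section IV B verifies them for six bands.

Let $\beta=1/T$, $\phi(\lambda)=\ln(1+e^{-\beta(\lambda-\mu)})$ and $f(\lambda)=(1+e^{\beta(\lambda-\mu)})^{-1}$. Tracing out the holes exactly gives the spins the weight $e^W/\Xi$, where

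$$W=\operatorname{Tr}\phi(h),\qquad \Xi=\int d\Omega\,e^W,\tag{3}$$

and $d\Omega$ is the normalized uniform measure. We write $\langle\cdot\rangle$ for this thermal average, and $\mathbb E$ and $\mathbb P$ for expectation and probability over positions. The chemical potential is the number $\mu$ fixed by $\mathbb E\langle\operatorname{Tr}f(h)\rangle=\rho L^3$. We define $T_c$ as the supremum of the temperatures at which

$$\limsup_{L\to\infty}L^{-3}\,\mathbb E\Big\langle\Big|\sum_I\hat\Omega_I\Big|\Big\rangle>0,$$

and set $T_c=0$ if there are none.

The proofs involve a parameter $\delta\in(0,1/20]$. Positive constants $c,C$ depend only on $\delta$, $g_0$ and the matrices $a_{ij}$. The meaning of "$X$ large" may also depend on $\nu$. The size $L$ is always taken large last.

## III. The random-cluster method

Cut the torus into equal cubic blocks of side $b\ge1$, and let $\chi_x$ be the indicator function of block $x$. Let $B(x,j)$ be the union of the blocks at most $j$ steps from $x$ in each direction. We call it a ball.

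For $j\ge1$, let $h_{x,j}$ be the operator (1) on the whole torus with only the ions in $B(x,j)$ retained. Put $h_{x,0}=K$ and

$$w_{x,j}=\operatorname{Tr}\chi_x\phi(h_{x,j}),\qquad \Phi_{x,j}=w_{x,j}-w_{x,j-1}.$$

Then $W=\text{const}+\sum_x\sum_{j\ge1}\Phi_{x,j}$, and the sum is finite. Each $\Phi_{x,j}$ depends only on the ions in $B(x,j)$. By (K3), it is unchanged when all their spins are reversed. Define

$$p_{x,j}=\min\Big(1,\,2\sup_\Omega|\Phi_{x,j}|\Big),\qquad P_j=\mathbb E\,p_{x,j}.$$

**Proposition 1.** *If $\alpha=\sum_{j\ge1}(2j+1)^6P_j^{1/3}\le1/2$, then*

$$L^{-3}\,\mathbb E\sum_{I,J}|\langle\hat\Omega_I\cdot\hat\Omega_J\rangle|\le Cb^3.$$

*Proof.* Fix the positions. For $e=(x,j)$ put $\tilde\Phi_e=\Phi_e-\min_\Omega\Phi_e$. Declare each ball open or closed, with joint weight

$$d\Omega\prod_{e\ \rm open}\big(e^{\tilde\Phi_e}-1\big).$$

Summing over the open sets recovers (3). Given the spins, the balls are open independently, with probabilities $1-e^{-\tilde\Phi_e}\le p_e$.

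Two blocks belong to the same cluster if they coincide or are joined by a chain of overlapping open balls. Given the open set, the weight is invariant under reversal of the spins of any one cluster. Hence $|\langle\hat\Omega_I\cdot\hat\Omega_J\rangle|$ is at most the probability that the blocks $x,y$ containing $I,J$ belong to the same cluster.

For $x\ne y$, consider a shortest connecting chain $e_1,\dots,e_q$, with radii $j_1,\dots,j_q$. Its nonconsecutive balls are disjoint. The variables $p_{e_i}$ with $i$ odd are therefore independent under $\mathbb E$, and so are those with $i$ even. Let $N_x$ be the number of ions in block $x$. Hölder's inequality and $p_e^3\le p_e$ give

$$\mathbb E\Big[N_xN_y\prod_ip_{e_i}\Big]\le(\mathbb EN_x^6)^{1/3}\prod_iP_{j_i}^{1/3}\le Cb^6\prod_iP_{j_i}^{1/3}.$$

A ball of radius $j$ meets at most $(2j+1)^3(2j'+1)^3$ balls of radius $j'$. For given $x$ and given radii, there are thus at most $\prod_i(2j_i+1)^6$ choices of the chain and of $y$. The sum over $y$ is at most $Cb^6\sum_{q\ge0}\alpha^q\le2Cb^6$. There are $(L/b)^3$ choices of $x$. ∎

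## IV. Analytical results

### A. Parabolic bands

#### 1. Magnetization and fluctuations

Define a length $d$ and an energy $F$ by

$$d=\rho^{-1/3}g^{-1/2},\qquad \Lambda=3\ln d,\qquad F\ln F=\Lambda.\tag{4}$$

We have $X^{1/2}\le d\le g_0^{1/2}X$ and $g^{-3/2}=\rho e^\Lambda$. As $X\to\infty$, $F\to\infty$ and $F/\Lambda\to0$.

**Theorem 1.** *Fix $g_0$, $\nu\in(0,1]$ and $\eta\in(0,1)$. There are $X_0$ and $T_1>0$ such that, whenever $X\ge X_0$ and $\exp(-X^{1-\eta})\le T\le T_1$,*

$$\limsup_{L\to\infty}L^{-3}\,\mathbb E\sum_{I,J}|\langle\hat\Omega_I\cdot\hat\Omega_J\rangle|\le Cd^3.\tag{5}$$

*There is also $c_0>0$, depending only on $g_0$ and the band model, such that the restriction $T\le T_1$ can be dropped if $\min(\nu,\rho)\le c_0$. In that case, in physical units,*

$$\boxed{\,k_BT_c\le u_0\exp(-X^{1-\eta})\,}\tag{6}$$

By (5), the magnetization per volume is $O(L^{-3/2})$, and the Mn susceptibility is bounded by a Curie law. Because of the absolute values, (5) also excludes modulated magnetic order and spin-glass order.

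The following heuristic picture guides the proof. The holes occupy rare clusters of about $F$ ions. Up to subleading factors, each cluster holds $g^{-3/2}$ holes, so the occupied clusters are a distance $d$ apart. They communicate by tunnelling, with amplitude $e^{-d/\sqrt g}=e^{-X}$, and through Gaussian tails, of size $e^{-cd^2}\le e^{-cX}$.

#### 2. Technical estimates

**(i) Rare clusters.** Let $U(\vec r)=\sum_Iu(\vec r-\vec R_I)$, so that $|\vec V|\le U$. Let $U_Q$ be the same sum restricted to the ions in a region $Q$.

**Lemma 1.** *For $E\ge2$, $\ \mathbb P(\|U_Q\|_\infty>E)\le C|Q|\,e^{-E\ln E+CE}$.*

*Proof.* Tile the torus by cubes of side between $1/2$ and $1$. Let $u_i(\vec R)$ be the maximum of $u(\vec r-\vec R)$ over $\vec r$ in cube $i$. Put $m_i=\int_Qu_i$ and $Y_i=\sum_{\vec R_I\in Q}u_i(\vec R_I)$. Then $m_i\le C$ and $\sum_im_i\le C|Q|$.

The Poisson exponential formula and $E^{u_i}-1\le Eu_i$ give $\mathbb E\,E^{Y_i}\le e^{Em_i}$. Markov's inequality yields

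$$\mathbb P(Y_i>E)\le\frac{e^{Em_i}-1}{E^E-1}\le Cm_ie^{CE}E^{-E}.$$

Sum over $i$. ∎

Put $t=\ln F\ge1$. The same formula gives $\mathbb Ee^{tU(\vec r)}\le e^{CF}$. Since $h\ge K-U$, the Golden–Thompson inequality $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}e^Ae^B$ implies

$$\mathbb E\sup_\Omega\operatorname{Tr}e^{-th}\le Cg^{-3/2}e^{CF}L^3=C\rho L^3e^{\Lambda+CF}.\tag{7}$$

**(ii) The chemical potential.** Define the scaled fugacity

$$\zeta=\big[(1+T)/g\big]^{3/2}e^{\beta\mu}.$$

**Lemma 2.** *There is an integer $k_0\ge8/\delta^2$, independent of $\nu$, with the following property. For $X$ large, all $T>0$ and all integers $k$ with $k_0\le k\le(1-3\delta)F$,*

$$\mu\le-(1-\delta)k,\qquad \zeta\le\rho\,(k^{1+\delta}/\nu)^k\,e^{\beta[2/\delta-(1-\delta)k]}.\tag{8}$$

*Proof.* Put

$$Y=\min(F,e^{2\beta/\delta}),\qquad y=\rho\Big(\frac g{1+T}\Big)^{3/2}\Big(\frac{k^{1+\delta}}\nu\Big)^kY,\qquad \mu_1=T\ln y-(1-\delta)k.$$

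For $X$ large, $y\le e^{-2\delta\Lambda}\nu^{-F}F\le e^{-\delta\Lambda}$. It therefore suffices to prove $\mu\le\mu_1$. The density increases with the chemical potential, so we show that the density $\rho_1$ at $\mu_1$ exceeds $\rho$. In the rest of this proof, $\phi$, $f$ and $\Xi$ are evaluated at $\mu_1$. Jensen's inequality, applied twice, gives

$$\int d\Omega\,W\le\ln\Xi\le\langle W\rangle.$$

*Lower bound.* Tile the torus by cubes $Q$ whose side is comparable to a small constant, chosen so that $u\ge1-\delta/8$ between any two points of one cube. In each cube, take the Dirichlet sine modes multiplied by the spinor $\xi$. For $k\ge k_0$, at least $c[(1+T)/g]^{3/2}$ of them have kinetic energy at most $T+\delta k/4$.

Under $\mathbb E\int d\Omega$, consider the event that $Q$ contains exactly $k$ ions, all with $\Omega^z\ge1-\delta/8$. Its probability is at least $(c\nu/k)^k$. Conditioned on this event, the spins outside $Q$ still average to zero. The conditional mean energy of each chosen mode is therefore at most $T-(1-\delta/2)k$. By concavity of the logarithm,

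$$\phi\big(T-(1-\delta/2)k\big)=\ln(1+ye^{\beta\delta k/2-1})\ge\frac ye\ln(1+e^\beta)\ge cy(1+\beta).$$

The function $\phi$ is nonnegative, convex and decreasing. Peierls' inequality states that $\operatorname{Tr}\phi(h)\ge\sum_i\phi\big((\psi_i,h\psi_i)\big)$ for any orthonormal family. Combining it with the conditional Jensen inequality gives

$$L^{-3}\mathbb E\ln\Xi\ge c(ck^\delta)^k\rho Y(1+\beta)\ge6\rho Y(1+\beta),\tag{9}$$

provided $k_0$ is large.

*Upper bound.* Let $\omega=(\mu_1+2F)_+$, where $x_+=\max(x,0)$. Since $\mu_1<0$, we have $\omega\le2F$. If $\omega>0$, then $T\delta\Lambda<2F$, which means $F<e^{2\beta/\delta}$. Hence $\omega\le2Y$ in all cases.

Treating $\lambda\ge\mu_1$ and $\lambda<\mu_1$ separately, one finds

$$\phi(\lambda)\le2(1+\beta\omega)f(\lambda)+\beta(-2F-\lambda)_+.$$

Now use $(-2F-\lambda)_+\le e^{-2\Lambda}e^{-t\lambda}$ and (7). For $X$ large,

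$$L^{-3}\mathbb E\ln\Xi\le4Y(1+\beta)\rho_1+\beta\rho.$$

Comparison with (9) gives $\rho_1>\rho$. ∎

**(iii) Resolvents.** Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\psi\|_A$ for the $L^2$ norm on a set $A$. Let $A^\ell$ be the $\ell$-neighborhood of $A$.

**Lemma 3.** *Let $h'=K+V'$, where $V'$ is a bounded Hermitian matrix potential, and let $G=(h'-z)^{-1}$. Suppose that $\operatorname{dist}(z,\operatorname{spec}h')\ge D>0$ and $M\ge\max(1,D,|z|+\|V'\|)$.*

*(a) $\|G\chi_x\|_2^2\le Cb^3g^{-3/2}M^{3/2}D^{-2}$.*

*(b) If $\psi$ is in the domain of $K$ and $(h'-z)\psi=0$ on $A^\ell$, then*

$$\|\psi\|_A\le C(\kappa+\kappa^2)\|\psi\|_{A^\ell\setminus A},\qquad \kappa=\frac{\sqrt{gM}}{\ell D}.$$

*(c) Under the hypothesis of (b), $\|\psi\|_A\le2e^{-c/\kappa}\|\psi\|$.*

*Proof.* (a) We have $\|G(K+M)\|\le1+2M/D\le3M/D$. In a plane-wave basis,

$$\|(K+M)^{-1}\chi_x\|_2^2\le Cb^3L^{-3}\sum_{\vec p}(cgp^2+M)^{-2}\le Cb^3g^{-3/2}M^{-1/2}.$$

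(b) For $\|v\|=1$, (K1) gives

$$cg\|\nabla G^*v\|^2\le(G^*v,KG^*v)\le D^{-1}+MD^{-2}.$$

Hence $\|G\partial_i\|\le C\sqrt{M/g}\,/D$. Choose a smooth function $\theta$ equal to $1$ near $A$ and supported in $A^\ell$, with first derivatives $O(\ell^{-1})$ and second derivatives $O(\ell^{-2})$. Then

$$\theta\psi=G[K,\theta]\psi=gG\sum_{ij}a_{ij}\big[(\partial_i\partial_j\theta)\psi-2\partial_i\big((\partial_j\theta)\psi\big)\big].$$

Taking norms and using $g/(\ell^2D)\le\kappa^2$ proves (b).

(c) Choose a width $\ell'=C'\sqrt{gM}/D$ for which the factor in (b) is at most $1/2$. Apply (b) successively to $A,A^{\ell'},A^{2\ell'},\dots$, a total of $\lfloor\ell/\ell'\rfloor$ times. ∎

**(iv) Block size and locality.** It suffices to prove Theorem 1 for $\eta\le9/20$. We set $\delta=\eta/9$ and assume from now on that

$$\ln\beta\le X^{1-9\delta}.\tag{10}$$

Choose a block side $b$, with $L/b$ an integer, such that

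$$b_0\le b\le2b_0,\qquad b_0=\min\big((1+\beta)^8,\ d^{1-8\delta}\big).\tag{11}$$

Let $k_1\ge k_0$ be a large integer, fixed below independently of $\nu,\rho,g,T$. Constants denoted $C_1$, and the meaning of "$X$ large", may depend on $k_1$. Let $k$ be the least integer $k\ge k_1$ with

$$(1-4\delta)k\ln k\ge3\ln b,$$

and put $E=(1-2\delta)k$.

We have $3\ln b\le(1-8\delta)\Lambda+3\ln2$ and $(1-4\delta)(1-3\delta)>1-7\delta$. Hence $k\le(1-3\delta)F$ for $X$ large, and Lemma 2 applies. Lemma 2, the minimality of $k$, and Lemma 1 give, respectively,

$$\mu\le-E-3,\qquad k^{(1+\delta)k}\le C_1b^5,\qquad \mathbb P\big(\|U_{B(x,j)}\|_\infty>E\big)\le\frac{Cj^3}{k_1}.\tag{12}$$

The last bound uses $E\ln E-CE\ge(1-3\delta)k\ln k$, so that the probability is at most $Cj^3k^{-\delta k}$.

**Lemma 4.** *For $k_1$ and $X$ large, $P_j\le Cj^{-24}$ for all $j\ge20$. The constant $C$ does not depend on $k_1,\nu,\rho,g,T$.*

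*Proof.* Put $R=jb$. If $R\le\nu^{-1/30}$, the ball $B(x,j)$ is empty except with probability $C\nu R^3\le CR^{-27}$. An empty ball has $\Phi_{x,j}=0$. We may therefore assume $1/\nu\le R^{30}$. Lemma 2 with $k=k_0$ then gives $\zeta\le CR^C$.

By Lemma 1, outside an event of probability $CR^{-24}$,

$$\|U_{B(x,j)}\|_\infty\le\bar U:=R^{1/4}.\tag{13}$$

Assume (13). The ball then contains at most $CR^4$ ions. All the following estimates are uniform in the spins.

Let $V'=h_{x,j}-h_{x,j-1}$ and $\mathcal I=B(x,\lfloor3j/4\rfloor)$. The ions contributing to $V'$ are at least $R/5$ away from $\mathcal I$. Thus $|V'|\le CR^4e^{-R^2/50}$ on $\mathcal I$, and $|V'|\le\bar U$ everywhere.

Let $\Gamma$ be the boundary of the half-strip $\operatorname{Re}z\ge-\bar U-T$, $|\operatorname{Im}z|\le T$. The function $\phi$ is analytic there. It satisfies $|\phi(z)|\le C\phi(\operatorname{Re}z)$, because $|1+v|\ge\cos(1/2)(1+|v|)$ when $|\arg v|\le1$. With $G_j=(h_{x,j}-z)^{-1}$, Cauchy's formula gives

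$$\Phi_{x,j}=\frac1{2\pi i}\oint_\Gamma dz\,\phi(z)\operatorname{Tr}\chi_xG_jV'G_{j-1}\chi_x.$$

Let $\epsilon(z)\le1$ be a number such that $\|\psi\|_{\mathcal I^c}\le\epsilon(z)\|\psi\|$ for every $\psi$ in the range of $G_j^*\chi_x$. Such a $\psi$ solves $(h_{x,j}-\bar z)\psi=0$ outside block $x$. Split $V'$ into its parts on $\mathcal I$ and $\mathcal I^c$. Cauchy–Schwarz and Lemma 3(a), with $D=T$ and $M_z=|z|+\bar U$, yield

$$|\Phi_{x,j}|\le Cb^3g^{-3/2}\beta^2\bar U\int_\Gamma|dz|\,\phi(\operatorname{Re}z)\,M_z^{3/2}\big[R^4e^{-R^2/50}+\epsilon(z)\big].\tag{14}$$

*Case 1: $R\ge(1+\beta)^8$.* Write $\operatorname{Re}z=-\bar U-T+sT$ with $s\ge0$. Then

$$\phi(\operatorname{Re}z)\le e^{\beta(\mu+\bar U)+1-s},\qquad M_z\le2\bar U(1+T)(1+s).$$

Apply Lemma 3(c) with $A=\mathcal I^c$ and $\ell=R/2$. Since $T/\sqrt{1+T}\ge(1+\beta)^{-1}\ge R^{-1/8}$, we may take

$$\epsilon(z)\le2\exp\big(-cR^{3/4}/\sqrt{1+s}\big).$$

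Also $s+cR^{3/4}/\sqrt{1+s}\ge s/2+c'R^{1/2}-1$ and $\beta\bar U\le R^{3/8}$. Equation (14) becomes

$$|\Phi_{x,j}|\le Cb^3\beta\bar U^{5/2}\zeta e^{\beta\bar U}e^{-cR^{1/2}}\le Ce^{-c'R^{1/2}}.\tag{15}$$

This proves the lemma in Case 1.

*Case 2: $R<(1+\beta)^8$.* By (11), $b\ge d^{1-8\delta}$. Consequently

$$b^2\ge X^{1-8\delta},\qquad b/\sqrt g\ge cX^{1-8\delta}.\tag{16}$$

In particular $\beta$ is large, and $X$, $R$ and $1/g$ are all at most $\beta^C$. Since $\mu<0$, the right side of (14) with the bracket omitted is at most $\beta^C$. Since $\mu\le-E-3$, the part of $\Gamma$ with $\operatorname{Re}z>-E-2$ contributes at most $\beta^Ce^{-\beta}$. It remains to bound $\epsilon(z)$ for $\operatorname{Re}z\le-E-2$.

Call a block $y$ *good* if $\|U_{B(y,1)}\|_\infty\le E$, and *bad* otherwise. On a good block,

$$U_{B(x,j)}\le E+CR^4e^{-b^2/2}\le E+1,$$

by (10) and (16).

Let $\mathcal C$ consist of $x$ and all blocks that can be reached from it by steps onto touching bad blocks. If $\mathcal C$ is not contained in $B(x,q)$, where $q=\lfloor j/2\rfloor$, there is a self-avoiding path of $q$ bad blocks starting next to $x$. Any such path contains at least $q/125$ blocks $y$ with disjoint balls $B(y,1)$. By (12), this event has probability at most

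$$26^q(C/k_1)^{q/125}\le e^{-q}$$

for $k_1$ large. We discard it.

Let $\sigma$ denote the distance from $\mathcal C$. The collar $\{0<\sigma<b\}$ lies in good blocks, and $\mathcal I^c\subset\{\sigma\ge b/2\}$. Lemma 3(b), with $A=\{\sigma\ge b/2\}$, $\ell=b/8$ and $D=T$, gives

$$\|\psi\|_{\mathcal I^c}\le\beta^C\|\psi\|_{\mathcal S},\qquad \mathcal S=\{3b/8\le\sigma\le b/2\}.$$

Let $h'$ be $h_{x,j}$ with its potential set to zero outside the collar. This potential has norm at most $E+1$, and $(h'-\bar z)\psi=0$ on $\mathcal S^{b/4}$. Apply Lemma 3(c) to $h'$, with $D=|z+E+1|\ge1$ and $M=D+2E+2$. Using $E\le C\ln X$ and (16), we obtain

$$\epsilon(z)\le\beta^Ce^{-cb/\sqrt{gE}}\le\beta^C\exp\big(-c'X^{1-8\delta}/\sqrt{\ln X}\big).$$

Altogether,

$$|\Phi_{x,j}|\le\beta^C\Big[e^{-b^2/50}+e^{-\beta}+\exp\big(-c'X^{1-8\delta}/\sqrt{\ln X}\big)\Big].$$

By (10) and (16), this is at most $\beta^{-200}\le R^{-24}$ for $X$ large. ∎

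#### 3. The bound on $T_c$

*Proof of Theorem 1.* By Lemma 4, we can fix $j_0\ge20$, independently of $k_1$, so that the terms $j>j_0$ contribute at most $1/4$ to $\alpha$. There is then a constant $\epsilon_0>0$ such that $\alpha\le1/2$ whenever $P_j\le\epsilon_0$ for all $j\le j_0$.

By (12), we can now fix $k_1$ so large that $\|U_{B(x,j_0)}\|_\infty\le E$ with probability at least $1-\epsilon_0/2$. On this event, $h_{x,j}\ge-E$ for $0\le j\le j_0$. For $\lambda\ge-E$,

$$\phi(\lambda)\le Ce^{\beta(\mu+E)}\,T^2(\lambda+E+T)^{-2}.$$

Apply Lemma 3(a) at $z=-E-T$. Then use (8), (11), (12) and $\delta k/2\ge2/\delta+1$. This gives

$$0\le w_{x,j}\le Cb^3E^{3/2}\zeta e^{\beta E}\le C_1\rho\,(1+\beta)^{72}e^{-\beta}\big(e^{-\delta\beta/2}/\nu\big)^k.\tag{17}$$

Let $\beta_1=\max\big((2/\delta)\ln(1/\nu),\,C_2\big)$, with $C_2$ a sufficiently large constant. For $\beta\ge\beta_1$, the right side of (17) is at most $\epsilon_0/4$. Hence $P_j\le\epsilon_0$ for $j\le j_0$. Proposition 1 and $b\le2d$ prove (5), with $T_1=1/\beta_1$.

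Now let $\beta\le\beta_1$. The probability that $B(x,j_0)$ contains any ion is at most $C\nu j_0^3(1+\beta_1)^{24}$. This tends to zero with $\nu$, so $P_j\le\epsilon_0$ for $j\le j_0$ if $\nu$ is at most some constant $\nu_0$.

If instead $\nu>\nu_0$, then $\beta_1$, $b$ and $k$ are bounded by constants. The right side of (17) is then at most a constant times $\rho$. It is below $\epsilon_0/4$ if $\rho$ is at most some constant $\rho_0$.

Take $c_0=\min(\nu_0,\rho_0)$, evaluated at $\eta=9/20$. This choice serves for every smaller $\eta$. Indeed, once $X$ is large, the result for $\eta=9/20$ covers all temperatures above the $T_1$ belonging to the smaller $\eta$. Finally, (6) follows from (5) by Cauchy–Schwarz. ∎

Since $\eta$ is arbitrary, (6) gives three statements. In each, the other parameters are fixed and $\min(\nu,\rho)\le c_0$.

| Limit | Mean-field $T_c$ | Spin-wave ceiling at strong coupling [3] | Theorem 1 |
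|---|---|---|---|
| $m^*\to\infty$ | $\propto m^*$ | $\propto1/m^*$ | $\le\exp[-(m^*)^{1-o(1)}]$ |
| $J_{pd}\to\infty$ | $\propto J_{pd}^2$ | constant | $\le\exp[-J_{pd}^{1-o(1)}]$ |
| $n\to0$ | $\propto n^{1/3}$ | $\propto n$ | $\le\exp[-n^{-1/3+o(1)}]$ |

The last row holds at any fixed mass and coupling, because $g_0$ is arbitrary.

There is no conflict with the plateau observed in Ref. [2]. In a fixed cell with a fixed wavevector cutoff, the kinetic energy is a bounded matrix proportional to $1/m^*$. Thermal averages then converge as $m^*\to\infty$. Such a calculation resolves neither the rare clusters nor the growing distance $d$.

#### 4. Local and global hole polarization

For a given spin configuration, let $n(\vec r)$ and $\vec s(\vec r)$ be the densities of $1$ and $\vec\tau$ in the one-particle state $f(h)$. Then $|\vec s|\le n$. We define the polarizations per hole, normalized to a maximum of one, by

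$$m_{\rm loc}=\frac{\mathbb E\langle\int|\vec s|\rangle}{\rho L^3},\qquad m_{\rm glob}=\frac{\mathbb E\langle|\int\vec s\,|\rangle}{\rho L^3}.$$

The quantity $m_{\rm loc}$ averages the local ratio $|\vec s|/n$ with the hole density as weight. Ref. [2] averages this ratio uniformly over space.

**Theorem 2.** *Fix $g_0$, $\nu$ and $\eta$ as in Theorem 1. For $X$ large and*

$$\exp(-X^{1-\eta})\le T\le\frac1{2\ln\ln X},$$

*we have $\liminf_{L\to\infty}m_{\rm loc}\ge1-\eta$ and $\lim_{L\to\infty}m_{\rm glob}=0$.*

*Proof. Local polarization.* In this part take $\delta=\eta/20$. Put $F_1=(1-9\delta)F$ and $F_2=(1+\delta)F$. For $X$ large, $\beta\ge2t$. Lemma 2 with $k=\lfloor(1-3\delta)F\rfloor$ gives $\mu\le-(1-4\delta)F$. Therefore

$$(\lambda+F_1)f(\lambda)\le e^{-10\delta\Lambda}e^{-t(\lambda+F_1)}$$

for all $\lambda$. By (7),

$$\frac{\mathbb E\langle\operatorname{Tr}hf(h)\rangle}{\rho L^3}\le-F_1+Ce^{-\delta\Lambda+CF}.\tag{18}$$

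In the other direction,

$$\operatorname{Tr}hf(h)\ge\operatorname{Tr}Kf(h)-\int(U-F_2)_+\,n-F_2\int|\vec s|.$$

The Lieb–Thirring inequality [11] states that a one-particle density matrix $0\le\gamma\le1$ on $\mathbb R^3$, with density $n$, satisfies $\operatorname{Tr}(-\nabla^2)\gamma\ge c\int n^{5/3}$. A finite partition of unity on the scale $L$ transfers it to the torus, with $-\nabla^2$ replaced by $-\nabla^2+L^{-2}$. By (K1) and Young's inequality,

$$\operatorname{Tr}hf(h)\ge-Cg^{-3/2}\int(U-F_2)_+^{5/2}-CgL^{-2}\int n-F_2\int|\vec s|.$$

Moreover,

$$g^{-3/2}\,\mathbb E(U-F_2)_+^{5/2}\le Cg^{-3/2}\,\mathbb Ee^{t(U-F_2)}\le C\rho e^{-\delta\Lambda+CF}.$$

Combining these bounds with (18),

$$\liminf_{L\to\infty}m_{\rm loc}\ge\frac{1-9\delta}{1+\delta}-Ce^{-\delta\Lambda+CF}\ge1-\eta$$

for $X$ large.

*Global polarization.* For $X$ large, the stated temperatures lie below $T_1$. We use the blocks from the proof of Theorem 1, for which $\alpha\le1/2$. Constants may now depend on all parameters except $L$ and $j$.

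Put $\vec s_{x,j}=\operatorname{Tr}\chi_x\vec\tau f(h_{x,j})$. It is odd under reversal of the spins in $B(x,j)$. Since $\mu<0$, we have

$$f(\lambda)\le C(v+T)^2(\lambda+v+T)^{-2}\qquad\text{for }\lambda\ge-v,\ v\ge0.$$

Lemma 3(a) therefore gives $|\vec s_{x,j}|\le C(1+\|U_{B(x,j)}\|_\infty)^4$.

On $\Gamma$ we have $|f(z)|\le C\phi(\operatorname{Re}z)$. Hence, for large $j$, the bound (15) also holds for $\vec s_{x,j}-\vec s_{x,j-1}$ on the event (13). Lemma 1 controls the complementary event. It follows that

$$\sum_j\mathbb E\sup_\Omega|\vec s_{x,j}-\vec s_{x,j-1}|$$

converges uniformly in $L$.

Now fix $j$. Given the open balls, $\vec s_{x,j}\cdot\vec s_{y,j}$ averages to zero unless some cluster meets both $B(x,j)$ and $B(y,j)$. Repeat the chain count of Proposition 1 with $\sup_\Omega|\vec s_{x,j}|$ in place of $N_x$. It gives

$$\mathbb E\Big\langle\Big|\sum_x\vec s_{x,j}\Big|^2\Big\rangle=O(L^3).$$

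Letting first $L\to\infty$ and then $j\to\infty$ proves $m_{\rm glob}\to0$. ∎

### B. Six-band model

For the Kohn–Luttinger Hamiltonian [12], let $m^*$ in (2) be the overall mass scale, with the Luttinger parameters $\gamma_1,\gamma_2,\gamma_3$ held fixed. The projection $\Pi$ selects the split-off doublet. Property (K2) holds with $\xi=|\tfrac32,-\tfrac32\rangle=|-1,\downarrow\rangle$, and (K3) is the usual time-reversal symmetry.

In the basis of $p$ orbitals, the quadratic part of $K/g$ is the identity on spin times the real symmetric matrix

$$\mathcal K_{ij}=\big[(\gamma_1-2\gamma_2)p^2-6(\gamma_3-\gamma_2)p_i^2\big]\delta_{ij}+6\gamma_3p_ip_j.$$

For real $\vec v$,

$$2\sum_ip_i^2v_i^2\le\Big(\sum_i|p_iv_i|\Big)^2+(\vec p\cdot\vec v)^2\le p^2v^2+(\vec p\cdot\vec v)^2.$$

If $\gamma_3\ge\gamma_2\ge0$, it follows that $\mathcal K\ge(\gamma_1+\gamma_2-3\gamma_3)p^2$. For the GaAs values $(6.85,2.1,2.9)$ used in Ref. [2], this coefficient is $0.25$. Thus (K1) holds, and Theorems 1 and 2 apply to the six-band model for every $\Delta_{so}\ge0$.

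## V. Summary

For dilute ions or dilute holes, the Curie temperature of the kinetic-exchange model with random Mn positions is at most $u_0\exp(-X^{1-\eta})$ at large $X\propto m^*J_{pd}/n^{1/3}$. This proves the decline anticipated in Ref. [2] and shows that it is faster than any power. The local hole polarization stays close to its maximum up to temperatures of order $u_0/\ln\ln X$, although the global polarizations of ions and holes both vanish above the bound.

The result is an asymptotic upper bound. We have not evaluated $X_0$ or $c_0$, so it gives no numerical prediction for (Ga,Mn)As. We prove no lower bound on $T_c$, and we do not decide whether any order survives below (6). As in Ref. [2], the spins are classical, Coulomb forces are omitted, and the ions are not confined to a lattice. Unlike that work, we keep the finite-temperature fermion trace and fix the mean hole density rather than the hole number.
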